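\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, cite}
\numberwithin{equation}{section}
\usepackage{hyperref}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Inhomogeneous NLS]{Scattering for the intercritical inhomogeneous NLS by local energy decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, direct proof of scattering below the ground state for the $3d$ cubic inhomogeneous nonlinear Schr\"odinger equation with non-radial data. One explicit weight produces a virial/Morawetz estimate that is global in time, and one application of the Strichartz estimate turns it into scattering.
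\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of solutions to the focusing inhomogeneous nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
(i\partial_t + \Delta) u + |x|^{-b}|u|^2 u=0,\quad (t,x)\in\R\times\R^3.
\end{equation}
We take $0<b<1$. The critical regularity $s_c=\frac{1+b}{2}$ then lies strictly between the mass-critical value $0$ and the energy-critical value $1$.

Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of
\[
\Delta Q - Q + |x|^{-b}Q^3 = 0,
\]
and write the mass, potential energy, and energy as
\[
M(u) = \|u\|_{L^2}^2,\quad P(u)=\int |x|^{-b}|u|^4\,dx,\quad E(u) = \tfrac12\|\nabla u\|_{L^2}^2-\tfrac14P(u).
\]
Our aim is a new proof of the following result.

\begin{theorem}\label{T} Let $0<b<1$, and let $u_0\in H^1(\R^3)$ satisfy
\begin{equation}\label{sub1}
E(u_0)^{1+b}M(u_0)^{1-b} < E(Q)^{1+b}M(Q)^{1-b}
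\end{equation}
and
\begin{equation}\label{sub2}
\|\nabla u_0\|_{L^2}^{1+b}\|u_0\|_{L^2}^{1-b}< \|\nabla Q\|_{L^2}^{1+b} \|Q\|_{L^2}^{1-b}.
\end{equation}
Then \eqref{nls} has a global solution $u$ with $u(0)=u_0$, and there are $u_\pm\in H^1$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1} = 0.
\]
\end{theorem}

The first proofs of Theorem~\ref{T}, under further restrictions on $b$, used the concentration-compactness method of Kenig and Merle \cite{KM}; see \cite{FG} for radial data and \cite{MMZ, CFGM} for general data. Murphy \cite{Murphy} found a much simpler proof for $0<b<\frac12$, based on his work with Dodson \cite{DM}. Campos and Cardoso \cite{CC} extended it to other powers and dimensions, including the range stated above. These are the simplest proofs we know of. They start from a virial/Morawetz estimate of the form
\begin{equation}\label{old}
\int_0^T\!\!\int_{|x|\leq R}|x|^{-b}|u|^4\,dx\,dt\lesssim R+TR^{-b},
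\end{equation}
which shows that the mass near the origin is small along a sequence of times. Most of the work then goes into a version of Tao's scattering criterion \cite{Tao}. This requires a small-data theory, the propagation of local smallness of the mass, and separate estimates for the recent and distant past in the Duhamel formula.

We show that, with a different weight, there is no error term growing with $T$. The Hessian of our weight is bounded below by $2w^2$, where
\[
w(x)=\bigl(1+\tfrac{|x|}{R}\bigr)^{-\frac{1+b}{2}}.
\]
Because $w$ is log-convex in $|x|$, the linear terms in the Morawetz identity control $\|\nabla(wu)\|_{L^2}^2$ with no error at all. Because $w^2$ decays no faster than $|x|^{-1-b}$, the nonlinear error is at most $CR^{-b}$ times \emph{this same quantity}, and so can be absorbed. We obtain the local energy decay estimate $\nabla(wu)\in L_{t,x}^2(\R\times\R^3)$. Scattering follows from this in a few lines, without Tao's criterion, small-data theory, or any continuity argument for space-time norms. The proof also bounds the Strichartz norm by a power of the distance to the threshold; see \eqref{poly}.

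Several ingredients come from earlier work. Weights passing from $|x|^2$ to $R|x|$ go back to Ogawa and Tsutsumi \cite{OT}. Applying the sharp Gagliardo--Nirenberg inequality to a localization of $u$, by way of \eqref{ims} below, is the method of \cite{DM}; see \cite{ADM} for a weight defined by averaging, as ours is. From \cite{Murphy} we take the use of $|x|^{-b}$ as the source of smallness at large radii, as well as the estimate \eqref{F1}. Weights whose second radial derivative is positive and integrable are classical in the linear theory of local smoothing (see e.g.\ \cite{BRV}), and deducing scattering from a global Morawetz bound is the traditional route in defocusing problems \cite{LS}.\footnote{In a different setting, Su and Zhao \cite{SZ} recently used an explicit convex weight and a weighted Sobolev inequality to absorb the exterior potential energy in an interaction Morawetz estimate. Their argument applies to almost periodic solutions of the energy-critical NLS.} Our contribution is the choice of $w$, the resulting global estimate for the focusing equation, and the short passage from it to scattering.

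Section~\ref{S:prelim} lists the standard facts we use. Section~\ref{S:scatter} shows that local energy decay implies scattering, and Section~\ref{S:virial} proves local energy decay below the ground state.

\subsection{Preliminaries}\label{S:prelim} We write $F(u)=|x|^{-b}|u|^2u$. Besides the inequalities of H\"older and Sobolev, we use the Hardy and Gagliardo--Nirenberg inequalities
\begin{equation}\label{basic}
\||x|^{-1}f\|_{L^2}\leq 2\|\nabla f\|_{L^2}\qtq{and}\|f\|_{L^\infty}^2\lesssim\|f\|_{L^6}\|\nabla f\|_{L^6},
\end{equation}
and the following three published results.

The first is the local theory \cite{GS, Guzman}. For $0<b<1$ and $u_0\in H^1$, equation \eqref{nls} has a unique maximal-lifespan solution, which belongs to $C_tH_x^1\cap L_t^2W_x^{1,6}$ on compact subintervals of its lifespan. It conserves $M$ and $E$, and it is global if it stays bounded in $H^1$.

The second is the endpoint Strichartz estimate \cite{KT}: if $(i\partial_t+\Delta)v=G$ on $I\times\R^3$ and $t_0\in I$, then, uniformly in the interval $I$,
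\begin{equation}\label{strichartz}
\|v\|_{L_t^\infty H_x^1(I\times\R^3)}+\|v\|_{L_t^2W_x^{1,6}(I\times\R^3)}\lesssim\|v(t_0)\|_{H^1}+\|G\|_{L_t^2W_x^{1,6/5}(I\times\R^3)}.
\end{equation}

The third is the variational characterization of $Q$ \cite{Farah}: it maximizes the ratio $P(f)/(\|f\|_{L^2}^{1-b}\|\nabla f\|_{L^2}^{3+b})$ over $H^1\setminus\{0\}$, and it satisfies the Pohozaev identity $\|\nabla Q\|_{L^2}^2=\frac{3+b}{4}P(Q)$. Thus
\begin{equation}\label{GN}
\tfrac{3+b}{4}P(f)\leq\kappa(f)\|\nabla f\|_{L^2}^2,\qtq{where}\kappa(f):=\frac{\|\nabla f\|_{L^2}^{1+b}\|f\|_{L^2}^{1-b}}{\|\nabla Q\|_{L^2}^{1+b}\|Q\|_{L^2}^{1-b}},
\end{equation}
with equality for $f=Q$. This has the following well-known consequence \cite{Farah}.

\begin{lemma}\label{L:trap} Under the hypotheses of Theorem~\ref{T}, the solution $u$ is global, and there exist $\Lambda>0$ and $\delta\in(0,1)$ such that
\begin{equation}\label{trap}
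\|u(t)\|_{H^1}\leq\Lambda\qtq{and}\kappa(u(t))\leq1-\delta\qtq{for all}t\in\R.
\end{equation}
\end{lemma}

\begin{proof} Let $h(y)=y^2(\frac12-\frac{y}{3+b})^{1+b}$ for $y\in[0,1]$. If $\kappa(f)\leq1$, then \eqref{GN} gives
\[
E(f)\geq\bigl(\tfrac12-\tfrac{\kappa(f)}{3+b}\bigr)\|\nabla f\|_{L^2}^2\geq\tfrac16\|\nabla f\|_{L^2}^2,
\qtq{and so}
\frac{E(f)^{1+b}M(f)^{1-b}}{E(Q)^{1+b}M(Q)^{1-b}}\geq\frac{h(\kappa(f))}{h(1)}.
\]
By \eqref{sub1}, the conservation laws, and the continuity of $h$, there is therefore $\delta\in(0,1)$ such that $\kappa(u(t))$ never lies in $[1-\delta,1]$. As $\kappa(u(t))$ is continuous in $t$ and $\kappa(u_0)<1$, it stays below $1-\delta$. Hence $\|u(t)\|_{H^1}^2\leq M(u_0)+6E(u_0)$, and $u$ is global.
\end{proof}

From now on, implicit constants and constants denoted by $C$ depend only on $b$ and $\Lambda$.

\section{Scattering criterion}\label{S:scatter}

We first show that a space-time bound on one fixed ball is enough for scattering. The ground state plays no role here.

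\begin{proposition}\label{P:scatter} Let $u$ be a global solution to \eqref{nls} with $\|u\|_{L_t^\infty H_x^1}\leq\Lambda$. There is $\rho=\rho(b,\Lambda)>1$ such that if
\[
N:=\|u\|_{L_t^2L_x^6(\R\times\{|x|\leq\rho\})}<\infty,
\]
then $\|u\|_{L_t^2W_x^{1,6}(\R\times\R^3)}\lesssim1+N$, and $u$ scatters in $H^1$ in both time directions.
\end{proposition}

\begin{proof} Since $|F(u)|+|\nabla F(u)|\lesssim|x|^{-b}|u|^2(|u|+|\nabla u|+|x|^{-1}|u|)$, the inequalities of H\"older and Hardy give
\begin{equation}\label{F1}
\|F(u)\|_{W_x^{1,6/5}}\lesssim\||x|^{-b}u^2\|_{L_x^3}\|u\|_{H_x^1}\lesssim\||x|^{-b}u^2\|_{L_x^3}.
\end{equation}
Split $\R^3$ into the regions $|x|<\rho^{-1}$, $\rho^{-1}\leq|x|\leq\rho$, and $|x|>\rho$. On the first of these, $|x|^{-b}$ has $L^3$-norm $C\rho^{b-1}$. Using \eqref{basic} and $\|u\|_{L_x^6}\lesssim1$, we find
\begin{equation}\label{F2}
\begin{aligned}
\|F(u)\|_{W_x^{1,6/5}}&\lesssim\rho^{b-1}\|u\|_{L_x^\infty}^2+\rho^b\|u\|_{L_x^6(|x|\leq\rho)}^2+\rho^{-b}\|u\|_{L_x^6}^2\\
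&\lesssim(\rho^{b-1}+\rho^{-b})\|u\|_{W_x^{1,6}}+\rho^b\|u\|_{L_x^6(|x|\leq\rho)}.
\end{aligned}
\end{equation}
The norm $X_T=\|u\|_{L_t^2W_x^{1,6}([-T,T]\times\R^3)}$ is finite by the local theory, and \eqref{strichartz} yields
\[
X_T\leq C+C(\rho^{b-1}+\rho^{-b})X_T+C\rho^bN.
\]
As $0<b<1$, we can fix $\rho$ so that $C(\rho^{b-1}+\rho^{-b})\leq\frac12$. Then $X_T\lesssim1+N$ for all $T$. By \eqref{F2}, it follows that $F(u)\in L_t^2W_x^{1,6/5}(\R\times\R^3)$. Applying \eqref{strichartz} to $u(t)-e^{i(t-s)\Delta}u(s)$, we conclude that
\[
\|e^{-it\Delta}u(t)-e^{-is\Delta}u(s)\|_{H^1}\lesssim\|F(u)\|_{L_t^2W_x^{1,6/5}([s,t]\times\R^3)}\to0
\]
as $s,t\to\infty$ or $s,t\to-\infty$. Hence the limits $u_\pm=\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$ exist in $H^1$.
\end{proof}

\section{Virial/Morawetz estimate}\label{S:virial}

Now let $u$ be a global solution satisfying \eqref{trap}. We write $r=|x|$, use primes for derivatives in $r$, and for $R\geq1$ set
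\[
w(r)=\bigl(1+\tfrac rR\bigr)^{-\frac{1+b}{2}}.
\]

\begin{proposition}[Local energy decay]\label{P:morawetz} If $R=C_0\delta^{-1/b}$ with $C_0=C_0(b,\Lambda)\geq 1$ sufficiently large, then
\[
\int_\R\|\nabla[wu(t)]\|_{L^2}^2\,dt\lesssim\frac R\delta.
\]
\end{proposition}

\begin{proof} Define a radial weight $a$ by $a(0)=a'(0)=0$ and $a''=2w^2$. Then $a'=2rm$, where
\[
m(r)=\frac1r\int_0^rw(s)^2\,ds=\tfrac{R}{br}\Bigl[1-\bigl(1+\tfrac rR\bigr)^{-b}\Bigr].
\]
Since $w$ decreases from $w(0)=1$, we have
\begin{equation}\label{m}
w^2\leq m\leq\min\bigl\{1,\tfrac{R}{br}\bigr\}.
\end{equation}
In particular $|\nabla a|\lesssim R$, so the quantity
\[
A(t)=2\Im\int\bar u\,\nabla u\cdot\nabla a\,dx
\]
satisfies $\sup_t|A(t)|\lesssim R$. With subscripts denoting partial derivatives and repeated indices summed, the usual Morawetz identity\footnote{To justify it here, note that $\nabla a=2m(|x|)x\in W^{2,\infty}$. If $v$ is a spatial mollification of $u$ and $G$ is the same mollification of $F(u)$, then integration by parts gives
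\[
\tfrac{d}{dt}\,2\Im\!\int\!\bar v\,\nabla v\cdot\nabla a=\int4\Re a_{jk}\bar v_jv_k+\nabla\Delta a\cdot\nabla|v|^2-2\Re\bigl[\bar G\,(2\nabla a\cdot\nabla v+v\Delta a)\bigr].
\]
Integrate in time and remove the mollification, using that $u\in C_tH_x^1\cap L_t^2W_x^{1,6}$ and, by \eqref{F2}, $F(u)\in L_t^2L_x^{6/5}$ on compact intervals. One more integration by parts gives \eqref{identity}. Neither this step nor \eqref{ims} produces a contribution from the origin, because $\nabla\Delta a$ and $\nabla w$ are bounded, while $\Delta^2a$ and $\Delta w$ are $\mathcal{O}(|x|^{-1})$.} reads
\begin{equation}\label{identity}
\tfrac{d}{dt}A=\int\bigl[4\Re a_{jk}\bar u_ju_k-|u|^2\Delta^2a\bigr]\,dx-\int\bigl(\Delta a+b\tfrac{a'}{r}\bigr)|x|^{-b}|u|^4\,dx.
\end{equation}

We begin with the first integral. The Hessian of $a$ has eigenvalues $2w^2$, $2m$, $2m$, so \eqref{m} gives $4\Re a_{jk}\bar u_ju_k\geq8w^2|\nabla u|^2$. Integration by parts shows that
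\begin{equation}\label{ims}
\int w^2|\nabla u|^2\,dx=\int|\nabla[wu]|^2+w\Delta w\,|u|^2\,dx.
\end{equation}
In three dimensions, $\Delta w=w''+\frac2rw'$ and $\Delta^2a=a''''+\frac4ra'''$. Inserting $a''=2w^2$, we find
\begin{align*}
8w\Delta w-\Delta^2a&=\bigl[8ww''+\tfrac{16}{r}ww'\bigr]-\bigl[4ww''+4(w')^2+\tfrac{16}{r}ww'\bigr]\\
&=4w^2(\log w)''=\frac{2(1+b)w^2}{(R+r)^2}\geq0.
\end{align*}
Therefore the first integral in \eqref{identity} is at least $8\|\nabla[wu]\|_{L^2}^2$. In the second we have $\Delta a+b\frac{a'}{r}=2w^2+2(2+b)m\leq2(3+b)m$. Thus
\begin{equation}\label{lower}
\tfrac18\tfrac{d}{dt}A\geq\|\nabla[wu]\|_{L^2}^2-\tfrac{3+b}{4}\int m\,|x|^{-b}|u|^4\,dx.
\end{equation}

To compare the last term with $P(wu)$, we claim that
\begin{equation}\label{key}
m-w^4\lesssim\bigl(\tfrac rR\bigr)^bw^2.
\end{equation}
Indeed, for $r\leq R$ we have $w\sim1$ and $m-w^4\leq1-w^4\lesssim\frac rR\leq(\frac rR)^b$, while for $r\geq R$ we have $m\lesssim\frac Rr\sim(\frac rR)^bw^2$. By \eqref{key}, H\"older's inequality, and Sobolev embedding,
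\[
\int(m-w^4)|x|^{-b}|u|^4\,dx\lesssim R^{-b}\|u\|_{L^3}^2\|wu\|_{L^6}^2\lesssim R^{-b}\|\nabla[wu]\|_{L^2}^2.
\]
Next, $w\leq1$ and $|\nabla w|\leq R^{-1}$, so that $\|wu\|_{L^2}\leq\|u\|_{L^2}$ and $\|\nabla[wu]\|_{L^2}\leq\|\nabla u\|_{L^2}+\Lambda R^{-1}$. Hence $\kappa(wu)\leq1-\delta+CR^{-1}$ by \eqref{trap}, and \eqref{GN} gives
\[
\tfrac{3+b}{4}\int w^4|x|^{-b}|u|^4\,dx=\tfrac{3+b}{4}P(wu)\leq(1-\delta+CR^{-1})\|\nabla[wu]\|_{L^2}^2.
\]
Substituting these two bounds into \eqref{lower}, we arrive at
\[
\tfrac18\tfrac{d}{dt}A\geq(\delta-CR^{-b})\|\nabla[wu]\|_{L^2}^2\geq\tfrac\delta2\|\nabla[wu]\|_{L^2}^2,
\]
provided $C_0^b\geq2C$. It remains to integrate in time and use $\sup_t|A(t)|\lesssim R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}] By Lemma~\ref{L:trap}, the solution is global and satisfies \eqref{trap}. Take $\rho$ from Proposition~\ref{P:scatter} and $R$ from Proposition~\ref{P:morawetz}. On the ball $|x|\leq\rho$ we have $w\geq(1+\rho)^{-1}$, so Sobolev embedding gives
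\[
\|u\|_{L_t^2L_x^6(\R\times\{|x|\leq\rho\})}\lesssim\|\nabla[wu]\|_{L_{t,x}^2(\R\times\R^3)}\lesssim(R/\delta)^{\frac12}<\infty.
\]
Proposition~\ref{P:scatter} now shows that $u$ scatters in both time directions, and moreover that
\begin{equation}\label{poly}
\|u\|_{L_t^2W_x^{1,6}(\R\times\R^3)}\lesssim\delta^{-\frac{1+b}{2b}}.
\end{equation}
This completes the proof.
\end{proof}

\end{document}
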